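\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\character}{char}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\onto}{\twoheadrightarrow}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Fujita's Conjecture and Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

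\begin{abstract}
We give a short proof of Keeler's theorem on the global generation and very
ampleness of adjoint bundles in arbitrary characteristic. After a finite
projection to projective space, both assertions follow from one statement,
proved with the Cartier operator and a degree bound on monomials. No vanishing
theorem, Castelnuovo-Mumford regularity, or Koszul complex is needed. The same
proof applies to $p$-ample coherent sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be an ample line bundle on a smooth complex projective variety $X$ of
dimension $d$. Fujita's Conjecture \cite{Fujita} asks that
$\omega_X \otimes \LL^m$ be globally generated once $m \geq d+1$ and very ample
once $m \geq d+2$. A proof of the first half was recently announced in
\cite{OpenAI}. In positive characteristic the conjecture fails already for
surfaces \cite{GZZ}.

It does hold in every characteristic when $\LL$ is also globally generated. The
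first half is then due to K.E.~Smith \cite{Smith}, and another proof was given
by Hara \cite{Hara}. Keeler obtained both halves, in the following stronger
form.

\begin{theorem}[{\cite[Theorem~1.1]{Keeler}}]\label{thm:main}
Let $k$ be any field and $X$ a smooth projective $k$-scheme of pure dimension
$d$. If $\LL$ and $\calH$ are ample line bundles on $X$ and $\LL$ is globally
generated, then
\begin{enumerate}
\item\label{main1} $\omega_X \otimes \LL^{d} \otimes \calH$ is globally generated, and
\item\label{main2} $\omega_X \otimes \LL^{d+1} \otimes \calH$ is very ample.
\end{enumerate}
\end{theorem}

The simplest earlier proof we know is Keeler's, whose method was found
independently by Hara (see \cite[\S\S 1, 3.2]{Schwede}). It reduces to
characteristic $p$, where $\omega_X$ is a quotient of its Frobenius direct image
$F^e_*\omega_X$. Serre vanishing and Mumford's regularity theorem then give
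\eqref{main1}. For \eqref{main2} there is a second argument: one chooses a
finite complete intersection through each point, tensors its Koszul resolution
with a twist of the locally free sheaf $F^e_*\omega_X$, and chases cohomology to
obtain regularity again. The extension to higher jets in \cite{SZ} also rests on
regularity and Koszul complexes. Over $\CC$, Kodaira vanishing can take the
place of Frobenius \cite[Example~1.8.23]{PAG}.

We keep the reduction to characteristic $p$ and the surjection
$F^e_*\omega_X \to \omega_X$, and dispense with the rest. The idea is to prove
global generation on $\PP^d$ rather than on $X$.

\begin{theorem}\label{thm:push}
Let $X$ and $\calH$ be as in Theorem~\ref{thm:main}, and let
$\pi: X \to \PP^d_k$ be a finite $k$-morphism. Then
$\pi_*(\omega_X \otimes \calH)(d)$ is globally generated.
\end{theorem}

This has two advantages. On $\PP^d$, the sheaf $F^e_*\OO$ has explicit monomial
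generators, so the twist $d$ can be read off from their degrees. Also, the
conclusion concerns whole fibers of $\pi$ and not just points of $X$, so it
yields \eqref{main2} along with \eqref{main1}, by the Segre embedding. In
positive characteristic no higher cohomology group appears. In characteristic
$0$ we need, in addition, only the usual spreading out and base change for
$H^0$.

The ingredients have been used before. Lemma~\ref{lem:monomials} is a weak form
of the classical splitting of $F^e_*\OO_{\PP^d}$ into line bundles (see
\cite{Thomsen}). Degree bounds of this kind were exploited by Anderson
\cite{Anderson} and, for test ideals, by Blickle, Musta\c{t}\u{a} and Smith
\cite[\S 3]{BMS}. A local version of the bound underlies the criteria for
adjoint bundles in terms of Seshadri constants in \cite{MS,Murayama}. Closest in
spirit is work of Ejiri \cite{Ejiri}, who proves generation theorems for direct
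images using a morphism to projective space together with a separable
endomorphism of that space. What we offer is the proof. Theorem~\ref{thm:push}
itself could also be obtained by the regularity method.

In Section~\ref{sec:p-ample} we note that the proof still works when $\calH$ is
replaced by a $p$-ample coherent sheaf. This gives a single statement containing
both of Keeler's generalizations to coherent sheaves
\cite[Theorems~3.4, 4.1]{Keeler}.

\section{Reductions}\label{sec:reductions}

The three lemmas of this section are standard. The first two will reduce
Theorem~\ref{thm:main} to Theorem~\ref{thm:push}, and the third reduces the
latter to positive characteristic.

In proving either theorem we are free to extend the field $k$. Indeed, the
hypotheses are preserved, $H^0$ commutes with field extension, and one can check
after such an extension that a map of sheaves is surjective or that a morphism
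is a closed immersion.

We begin with Noether normalization.

\begin{lemma}\label{lem:noether}
Let $\LL$ be an ample, globally generated line bundle on a projective scheme $X$
of dimension $d$ over an infinite field. There is a finite morphism
$\pi: X \to \PP^d$ with $\pi^*\OO(1) \cong \LL$.
\end{lemma}
\begin{proof}
Given a nonempty closed subset of $X$, a general section of $\LL$ vanishes
identically on none of its components. So we can choose in turn $d+1$ sections
with no common zero, and these define $\pi$. On each fiber $\LL$ is both ample
and trivial. Hence the fibers are finite, and the projective morphism $\pi$ is
finite.
\end{proof}

\begin{lemma}\label{lem:segre}
Let $\pi: X \to \PP^d$ be a finite morphism and $\calN$ a line bundle on $X$.
If $\pi_*\calN$ is globally generated, then $\calN$ is globally generated and
$\calN \otimes \pi^*\OO(1)$ is very ample.
\end{lemma}
\begin{proof}
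Let $v_0, \dots, v_r$ be a basis of $H^0(X,\calN)$. Let $\Spec S$ be any
standard chart of $\PP^d$ and $U$ its preimage, which is affine. The hypothesis
says that $\Gamma(U,\calN) = \sum_i S v_i$. In particular the $v_i$ generate
$\calN$, so they define a morphism $\varphi: X \to \PP^r$.

Every function on the affine open set $U \cap \{v_j \neq 0\}$ has the form
$w/v_j^n$ with $n \geq 1$ and $w \in \Gamma(U,\calN^n)$
\cite[Lemma~II.5.14]{Hart}. As $U$ is affine, $w$ is a sum of products of $n$
elements of $\Gamma(U,\calN)$. So the function is a polynomial in the $v_i/v_j$
with coefficients in $S$. This means that
$(\pi,\varphi): X \to \PP^d \times \PP^r$ is a closed immersion. Now compose
with the Segre embedding.
\end{proof}

The next argument is the one used for global generation in the erratum to
\cite{Keeler}. We will not need its counterpart for very ampleness.

\begin{lemma}\label{lem:char0}
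If Theorem~\ref{thm:push} holds over all finite fields, then it holds over all
fields of characteristic $0$.
\end{lemma}
\begin{proof}
Spread out $X$, $\pi$, $\calH$, and an embedding given by a power of $\calH$,
over a finitely generated $\ZZ$-algebra $A \subset k$
\cite[\S 8, 17.7.8]{EGA}. We obtain a smooth projective $A$-scheme $X_A$ of
relative dimension $d$, a finite morphism $\pi_A: X_A \to \PP^d_A$, and a line
bundle $\calH_A$ that is ample on every fiber. Put
\[
\G = \pi_{A*}(\omega_{X_A/A} \otimes \calH_A)(d).
\]
Since $\pi_A$ is affine, the formation of $\G$ commutes with every base change.
By generic flatness and semicontinuity, we may invert one element of $A$ so that
$\G$ is flat over $A$ and $h^0(\G_s)$ is constant for $s \in \Spec A$. Then
$H^0(\G) \otimes_A k(s) \cong H^0(\G_s)$ for all $s$
\cite[III.12.8, III.12.9]{Hart}.

Let $\calQ$ be the cokernel of $H^0(\G) \otimes_A \OO \to \G$. If $s$ is a
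closed point, then $k(s)$ is finite, so $\calQ_s = 0$ by hypothesis. The image
of the support of $\calQ$ in $\Spec A$ is closed, and by Nakayama's Lemma it
contains no closed point. Thus $\calQ = 0$. So $\G$ is globally generated, and
so is its base change to $k$.
\end{proof}

\section{Fujita's Conjecture for ample line bundles}\label{sec:proof}

Let $k$ be a perfect field of characteristic $p > 0$. Write $F$ for the absolute
Frobenius morphism of any $k$-scheme, and $q = p^e$. The exponent $d$ in
Theorem~\ref{thm:main} comes from the following observation.

\begin{lemma}\label{lem:monomials}
The sheaf $(F^e_*\OO_{\PP^d})(d) \cong F^e_*(\OO_{\PP^d}(dq))$ is globally
generated.
\end{lemma}
\begin{proof}
Its module of sections on a standard chart is $k[x_1,\dots,x_d]$, on which a
polynomial $g$ acts as multiplication by $g^q$. As $k$ is perfect, this module
is generated by the monomials $x_1^{a_1} \cdots x_d^{a_d}$ with
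$0 \leq a_i < q$. These have degree at most $dq$, so they extend to global
sections of $\OO_{\PP^d}(dq)$.
\end{proof}

We also use the classical Cartier operator. For $X$ smooth of pure dimension $d$
over $k$, this is an $\OO_X$-linear map $C: F_*\omega_X \to \omega_X$ which, in
local coordinates $t_1, \dots, t_d$, satisfies
\[
C\bigl((t_1 \cdots t_d)^{p-1}\, dt_1 \wedge \dots \wedge dt_d\bigr)
 = dt_1 \wedge \dots \wedge dt_d
\]
(see \cite[Theorem~7.2]{Katz} or \cite[\S 1.3]{BK}). The formula shows that $C$
is surjective. Iterating $C$ and tensoring with a line bundle $\calH$ gives a
surjection
\begin{equation}\label{eq:cartier}
F^e_*(\omega_X \otimes \calH^q) \cong (F^e_*\omega_X) \otimes \calH
 \onto \omega_X \otimes \calH .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:push}}]
By Lemma~\ref{lem:char0} and extension of the field, we may take $k$ perfect of
characteristic $p>0$. Put $\LL = \pi^*\OO(1)$. Choose $m$ so that
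$\pi_*\LL^m \cong (\pi_*\OO_X)(m)$ is globally generated. Since $\calH$ is
ample, we can then choose $q = p^e$ so that
$\omega_X \otimes \LL^{-m} \otimes \calH^q$ is globally generated; that is,
$\omega_X \otimes \calH^q$ is a quotient of a sum of copies of $\LL^m$. As $\pi$
is finite, $\pi_*$ is exact on coherent sheaves, and we get surjections
\[
\textstyle\bigoplus \OO_{\PP^d} \onto \bigoplus \pi_*\LL^m
 \onto \pi_*(\omega_X \otimes \calH^q).
\]
The functor $F^e_*$ is also exact, and it commutes with $\pi_*$. Applying it and
using \eqref{eq:cartier}, we get surjections
\[
\textstyle\bigoplus F^e_*\OO_{\PP^d} \onto \pi_* F^e_*(\omega_X \otimes \calH^q)
 \onto \pi_*(\omega_X \otimes \calH).
\]
Twist by $\OO(d)$ and apply Lemma~\ref{lem:monomials}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Here $k$ is again arbitrary. Extend it to an infinite field and take $\pi$ as in
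Lemma~\ref{lem:noether}. For $\calN = \omega_X \otimes \LL^d \otimes \calH$, the
sheaf $\pi_*\calN \cong \pi_*(\omega_X \otimes \calH)(d)$ is globally generated
by Theorem~\ref{thm:push}. Lemma~\ref{lem:segre} now gives both \eqref{main1}
and \eqref{main2}.
\end{proof}

\section{Fujita's Conjecture for coherent sheaves}\label{sec:p-ample}

In Section~\ref{sec:proof}, the ampleness of $\calH$ served only to make one
twist of $F^{e*}\calH = \calH^q$ globally generated. The natural setting for the
proof is therefore the following class of sheaves
\cite[Definition~2.2]{Keeler}.

\begin{definition}\label{def:p-ample}
Let $\calP$ be a coherent sheaf on a projective $k$-scheme $X$. When
$\character k = p > 0$, call $\calP$ \emph{$p$-ample} if, for each vector bundle
$\calE$, the sheaf $\calE \otimes F^{e*}\calP$ is globally generated for all
$e \gg 0$. When $\character k = 0$, require this on all closed fibers of some
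model of $(X,\calP)$ over a finitely generated $\ZZ$-algebra $A \subset k$.
\end{definition}

In characteristic $p$ the property survives a field extension $k'/k$, because
every vector bundle on $X_{k'}$ is a quotient of a sum of line bundles pulled
back from $X$. It follows that in characteristic $0$ we may replace $A$ by any
larger finitely generated subring of $k$: the new closed fibers come from old
ones by field extension.

\begin{theorem}\label{thm:p-ample}
Let $X$ and $\LL$ be as in Theorem~\ref{thm:main}. For every $p$-ample coherent
sheaf $\calP$ on $X$, the sheaf $\omega_X \otimes \LL^d \otimes \calP$ is
globally generated.
\end{theorem}
\begin{proof}
We claim that Theorem~\ref{thm:push} holds with $\calP$ in place of $\calH$. In
characteristic $p$, repeat its proof with $F^{e*}\calP$ in place of $\calH^q$.
Definition~\ref{def:p-ample} supplies $e$, and the projection formula in
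\eqref{eq:cartier} is valid for all coherent sheaves because $F^e$ is affine. In
characteristic $0$, repeat the proof of Lemma~\ref{lem:char0}, taking $A$ to
contain the ring of Definition~\ref{def:p-ample}, so that the model of $\calP$
is $p$-ample on every closed fiber. This proves the claim.

Extend $k$ to its algebraic closure if it is finite, and take $\pi$ as in
Lemma~\ref{lem:noether}. For $\calN = \omega_X \otimes \LL^d \otimes \calP$, the
claim says that $\pi_*\calN$ is globally generated. Since $\pi$ is affine,
$\calN$ is a quotient of $\pi^*\pi_*\calN$, so it is globally generated too.
\end{proof}

\begin{remark}
A coherent sheaf $\F$ is \emph{$F$-ample} \cite{Arapura} if it satisfies
Definition~\ref{def:p-ample} with ``has no higher cohomology'' in place of ``is
globally generated''. For such $\F$, and $\calP$ $p$-ample,
\cite[Theorems~3.4, 4.1]{Keeler} state that
\[
\omega_X \otimes \LL^d \otimes \F \qquad\text{and}\qquad
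\omega_X \otimes \LL^d \otimes \F \otimes \calP
\]
are globally generated. Both are cases of Theorem~\ref{thm:p-ample}, because
$\F$ and $\F \otimes \calP$ are $p$-ample. It suffices to check this in
characteristic $p$. Here, and only to translate the cohomological hypothesis, we
use Mumford's theorem: a coherent sheaf $\G$ with
$H^i(X,\G \otimes \LL^{-i}) = 0$ for all $i>0$ is globally generated
\cite[Theorem~1.8.5]{PAG}. As Keeler observes, it applies to
$\G = \calE \otimes F^{e*}\F$ for $e \gg 0$, so $\F$ is $p$-ample. Tensoring
with $F^{e*}\calP$, which is globally generated for $e \gg 0$, shows that
$\F \otimes \calP$ is $p$-ample as well.

For a $p$-ample sheaf alone, \cite[Theorem~4.1]{Keeler} has the exponent $d+1$.
The exponent $d$ of Theorem~\ref{thm:p-ample} is best possible, as
$X = \PP^d$ and $\LL = \calP = \OO(1)$ show for $d \geq 1$.
\end{remark}

\end{document}
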